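\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Fourth-Moment Expansion for Paraxial Waves in the Scintillation Regime}
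\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we revisit the fourth-order moment of a wide beam governed by the
It\^o-Schr\"odinger equation in the scintillation regime. We give a short proof of the
expansion of Garnier and S\o lna, under their hypothesis and with their control of the remainder.
In each term of the multiple scattering series the fast frequencies add up to a quadratic form
that factorizes. This identifies all the negligible terms at once, and dominated convergence removes them.
As an application we recover the Gaussian summation rule of Bal and Nair for moments of
every order, without a rate but under weaker assumptions on the medium.
\end{abstract}

\section{Introduction}

A beam that travels far through a turbulent medium breaks up into a speckle pattern.
Its mean intensity is a second-order moment of the wave field. The fluctuations of the
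intensity, and the noise level of images formed from field correlations, depend on the fourth-order moment.
In the white-noise paraxial model each moment satisfies a closed equation \cite{fps,ishimaru},
but at order four no explicit solution is known in general.
Physical arguments suggest that the scattered field becomes a complex Gaussian field
\cite{dashen,ishimaru}, so that its fourth-order moment should be determined by the first two.

Garnier and S\o lna established this property of the fourth-order moment in the scintillation regime,
first for a plane wave \cite{gs14} and then for a beam \cite{gs16}.
The main result of \cite{gs16} is an expansion of the Fourier transform of the moment into seven explicit terms
and a remainder that is small in $L^1$. Their formulas for the scintillation index and for the variance of the
smoothed Wigner transform follow from it. The proof inserts the seven terms into an equation whose generator
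also has seven terms. Each resulting contribution is either cancelled or shown to be small by
averaging a bilinear or a quadratic phase, and Gronwall's lemma concludes.
Bal and Nair \cite{bn1} later treated moments of all orders. They split the solution operator into a Gaussian part,
built from the exact first two moments, and an error that they bound in operator norm by quantitative oscillatory estimates.
This gives a rate and reaches a longer, diffusive range of distances. It also uses additional hypotheses:
the power spectrum has an integrable radial majorant, and the covariance is integrable along lines.

Here we prove the expansion of \cite{gs16} by passing to the limit term by term in the multiple scattering
(or Duhamel) series of the moment equation. Such series, and the dominance of their ladder terms, are classical;
see for instance \cite{ey,bkr}. The closest use is by Gu and Komorowski \cite{gk}, who compute fourth-order moments
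by a diagram expansion in their proof of a Gaussian limit in the Fourier domain, for narrow beams and a
Schwartz covariance. Duhamel series are also estimated in the norm used here in \cite{bn2,bw}.
The idea of comparing first with products of exact lower-order moments is taken from \cite{bn1}.

Our contribution is a single test that replaces the analysis of the individual phases.
The frequencies in a term of the series telescope, and in the limit their sum is a scalar product of two linear forms.
The term is negligible unless one of the two forms is zero, and these two cases are the two Gaussian pairings.
We therefore need no ansatz, no equation for the remainder, no classification of diagrams or phases,
and no oscillatory estimate that is uniform in the wave vectors.
The only oscillatory integral in the proof is that of $e^{i\omega z}$ over an interval.

The paper is arranged as follows. In Sections \ref{sec:model}--\ref{sec:fourth} we recall the model and the moment equations.
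In Section \ref{sec:regime} we state the main result, Proposition \ref{prop:main}, and in Section \ref{sec:gsr}
we apply the method to moments of arbitrary order. The proofs are in Appendices \ref{app:a} and \ref{app:b}.

\section{The It\^o-Schr\"odinger Model and its Moments}
\label{sec:model}

The wave field $u(z,\bx)$, $z\geq 0$, $\bx\in\RR^2$, solves
\begin{equation}
du=\frac{i}{2k_0}\Delta_{\bx}u\,dz+\frac{ik_0}{2}\,u\circ dB(z,\bx),\qquad u(0,\bx)=f(\bx).
\end{equation}
Here $k_0$ is the wavenumber, $\circ$ denotes the Stratonovich integral, and $B$ is a real Brownian field
with $\EE[B(z,\bx)B(z',\bx')]=\min\{z,z'\}C(\bx-\bx')$; see \cite{dp}. We work under the hypothesis of \cite{gs16}:
\begin{equation}
\label{hyp}
C\in L^1(\RR^2)\quad\mbox{and}\quad C({\bf 0})<\infty .
\end{equation}
As in that paper, the covariance $C$ is continuous and bounded, and by Bochner's theorem
$\hat C(\bk)=\int C(\bx)e^{-i\bk\cdot\bx}d\bx$ is nonnegative and integrable. We set
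\begin{equation}
\rho(\bk):=\frac{k_0^2}{4(2\pi)^2}\hat C(\bk),\qquad
\sigma:=\int\rho(\bk)\,d\bk=\frac{k_0^2}{4}C({\bf 0}).
\end{equation}

Given signs $s_1,\dots,s_N\in\{1,-1\}$, let $u_j=u(z,\bx_j)$ if $s_j=1$ and $u_j=\overline{u(z,\bx_j)}$ if $s_j=-1$.
It\^o's formula gives the standard equation \cite{fps,ishimaru} for the moment $\mu=\EE[u_1\cdots u_N]$:
\begin{equation}
\label{eq:moments}
\frac{\partial\mu}{\partial z}=\frac{i}{2k_0}\sum_{j=1}^N s_j\Delta_{\bx_j}\mu
-\frac{k_0^2}{4}\Big[\frac N2C({\bf 0})+\sum_{j<l}s_js_l\,C(\bx_j-\bx_l)\Big]\mu .
\end{equation}

\section{The Fourth-Order Moment Equation}
\label{sec:fourth}

We now take $\mu=\EE[u(z,\bx_1)u(z,\bx_2)\overline{u(z,\by_1)u(z,\by_2)}]$ and use the coordinates of \cite{gs16}:
\[
\bx_{1,2}=\frac{\br_1+\bq_1\pm(\br_2+\bq_2)}{2},\qquad
\by_{1,2}=\frac{\br_1-\bq_1\pm(\br_2-\bq_2)}{2}.
\]
Eq.~(\ref{eq:moments}) becomes
\begin{align}
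\frac{\partial\mu}{\partial z}={}&\frac{i}{k_0}\big(\nabla_{\br_1}\cdot\nabla_{\bq_1}+\nabla_{\br_2}\cdot\nabla_{\bq_2}\big)\mu-2\sigma\mu
\nonumber\\
&+\frac{k_0^2}{4}\sum_\pm\big[C(\bq_2\pm\bq_1)+C(\br_2\pm\bq_1)-C(\bq_2\pm\br_2)\big]\mu .
\label{eq:fourth}
\end{align}
Let $\hat\mu(z,\bw)$ be the Fourier transform of $\mu$, with $\bw=(\bxi_1,\bxi_2,\bzeta_1,\bzeta_2)\in\RR^8$
dual to $(\bq_1,\bq_2,\br_1,\br_2)$. The differential operator in (\ref{eq:fourth}) acts on $\hat\mu$
as multiplication by $-iH$, where
\begin{equation}
H(\bw):=\frac{1}{k_0}\big(\bxi_1\cdot\bzeta_1+\bxi_2\cdot\bzeta_2\big).
\end{equation}
For $a\in\RR^4$ and $\bk\in\RR^2$ we write $a\bk:=(a^1\bk,a^2\bk,a^3\bk,a^4\bk)\in\RR^8$.
The six terms in the second line of (\ref{eq:fourth}) become $c_a\int\rho(\bk)\hat\mu(z,\bw-a\bk)d\bk$,
where $a$ runs over $\cE:=\cP\cup\cQ\cup\cS$,
\begin{equation}
\label{def:letters}
\cP:=\{(\pm1,1,0,0)\},\qquad \cQ:=\{(\pm1,0,0,1)\},\qquad \cS:=\{(0,1,0,\pm1)\},
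\end{equation}
with $c_a=1$ on $\cP\cup\cQ$ and $c_a=-1$ on $\cS$.
The set $\cP$ describes the interactions within the pairs $(\bx_1,\by_1)$ and $(\bx_2,\by_2)$,
and $\cQ$ those within $(\bx_1,\by_2)$ and $(\bx_2,\by_1)$.

\section{The Scintillation Scaling and Main Result}
\label{sec:regime}

In the scintillation regime the covariance is $\eps C$, the propagation distance is $z/\eps$, and the source is
$\exp(-\eps^2|\bx|^2/(2r_0^2))$, with $\eps\to0$. We keep the notation $\rho$, $\sigma$ for the quantities associated with $C$.
The compensated moment
\[
\tilde\mu^\eps(z,\bw):=e^{izH(\bw)/\eps}\,\hat\mu(z/\eps,\bw)
\]
then satisfies
\begin{equation}
\label{eq:tildemu}
\frac{\partial\tilde\mu^\eps}{\partial z}=-2\sigma\tilde\mu^\eps+\sum_{a\in\cE}T^\eps_a(z)\tilde\mu^\eps,
\qquad \tilde\mu^\eps(0)=g^\eps,
\end{equation}
where
\begin{align}
\label{def:T}
T_a^\eps(z)\psi(\bw)&:=c_a\int\rho(\bk)\,e^{iz[H(\bw)-H(\bw-a\bk)]/\eps}\,\psi(\bw-a\bk)\,d\bk,\\
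g^\eps(\bw)&:=(2\pi)^8\phi^\eps(\bxi_1)\phi^\eps(\bxi_2)\phi^\eps(\bzeta_1)\phi^\eps(\bzeta_2),\\
\phi^\eps(\bxi)&:=\frac{r_0^2}{2\pi\eps^2}\exp\Big(-\frac{r_0^2|\bxi|^2}{2\eps^2}\Big).
\end{align}
The following statement is Proposition 8.1 of \cite{gs16} (arXiv numbering).

\begin{proposition}
\label{prop:main}
Assume (\ref{hyp}). Let $K(z):=(2\pi)^8\exp(-k_0^2C({\bf 0})z/2)$ and
\begin{equation}
\label{def:A}
A(z,\bxi,\bzeta):=\frac{1}{2(2\pi)^2}\int\Big[\exp\Big(\frac{k_0^2}{4}\int_0^zC\big(\bx+\frac{\bzeta z'}{k_0}\big)dz'\Big)-1\Big]e^{-i\bxi\cdot\bx}d\bx .
\end{equation}
Then
\begin{align}
\tilde\mu^\eps(z,\bw)={}&K(z)\phi^\eps(\bzeta_1)\bigg\{\phi^\eps(\bxi_1)\phi^\eps(\bxi_2)\phi^\eps(\bzeta_2)\nonumber\\
&+\phi^\eps(\bzeta_2)\sum_\pm\phi^\eps\Big(\frac{\bxi_1\mp\bxi_2}{\sqrt2}\Big)
A\Big(z,\frac{\bxi_2\pm\bxi_1}{2},\frac{\bzeta_2\pm\bzeta_1}{\eps}\Big)\nonumber\\
&+\phi^\eps(\bxi_2)\sum_\pm\phi^\eps\Big(\frac{\bxi_1\mp\bzeta_2}{\sqrt2}\Big)
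A\Big(z,\frac{\bzeta_2\pm\bxi_1}{2},\frac{\bxi_2\pm\bzeta_1}{\eps}\Big)\nonumber\\
&+\phi^\eps(\bzeta_2)\prod_\pm A\Big(z,\frac{\bxi_2\pm\bxi_1}{2},\frac{\bzeta_2\pm\bzeta_1}{\eps}\Big)\nonumber\\
&+\phi^\eps(\bxi_2)\prod_\pm A\Big(z,\frac{\bzeta_2\pm\bxi_1}{2},\frac{\bxi_2\pm\bzeta_1}{\eps}\Big)\bigg\}
+R^\eps(z,\bw),
\label{eq:main}
\end{align}
where $\sup_{z\in[0,Z]}\|R^\eps(z,\cdot)\|_{L^1(\RR^8)}\to0$ as $\eps\to0$, for every $Z>0$.
\end{proposition}

The proof in Appendix \ref{app:a} has a simple interpretation. The wave vector $\bw$ starts near the origin and
makes jumps in the directions (\ref{def:letters}). A sequence of jumps averages out unless it ends on the cone $H=0$.
No jump moves $\bzeta_1$, so this condition reads $\bxi_2\cdot\bzeta_2=0$. Since the jumps have a density,
it requires that $\bzeta_2$ has never moved or that $\bxi_2$ has never moved.
Adding these two contributions and subtracting their common part gives (\ref{eq:main}).

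\section{The Gaussian Summation Rule at All Orders}
\label{sec:gsr}

The same test applies to every moment and to more general beam profiles.
We call a matching any set $M$, possibly empty, of disjoint pairs $\{j,l\}\subset\{1,\dots,N\}$ with $s_j=-s_l$.

\begin{proposition}
\label{prop:all}
Assume (\ref{hyp}). Let the covariance be $\eps C$ and the source be $f(\eps\bx)$, with $f\in L^2(\RR^2)$ and $\hat f\in L^1(\RR^2)$.
Fix $N$ and the signs $s_j$, and evaluate the fields $u_j$ at distance $z/\eps$. Then
\begin{equation}
\label{eq:wick}
\EE\Big[\prod_{j=1}^Nu_j\Big]-\sum_{M}\ \prod_{\{j,l\}\in M}\big(\EE[u_ju_l]-\EE[u_j]\EE[u_l]\big)\prod_{j\notin\bigcup M}\EE[u_j]
\stackrel{\eps\to0}{\longrightarrow}0
\end{equation}
uniformly in $z\in[0,Z]$ and $\bx_1,\dots,\bx_N\in\RR^2$, where the sum is over all matchings.
\end{proposition}

The sum in (\ref{eq:wick}) is the moment of a field with circularly symmetric Gaussian fluctuations
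and with the same mean and mutual coherence function as $u$.
This rule is due to Bal and Nair \cite{bn1}, under the additional hypotheses recalled in the introduction.

\section{Conclusions}

We have derived the fourth-moment expansion of \cite{gs16} from the factorization of one quadratic form,
and we have seen that the same argument gives the Gaussian summation rule at every order.
Like the original statement, our result is qualitative. It gives no rate of convergence,
so the estimates of \cite{bn1} are still needed for the diffusive regime.

\appendix

\section{Proof of Proposition \ref{prop:main}}
\label{app:a}

Fix $Z>0$. We write $\|\psi\|:=\sup_{z\in[0,Z]}\|\psi(z,\cdot)\|_{L^1}$, and $o(1)$ refers to this norm.

By Minkowski's inequality the operators $T_a^\eps(z)$ have norm at most $\sigma$ on $L^1$ and on $L^2$,
and they are strongly continuous in $z$. Hence, for any subset $\cE'\subset\cE$, the problem
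\[
\frac{\partial m}{\partial z}=\sum_{a\in\cE'}T^\eps_a(z)m,\qquad m(0)=g^\eps,
\]
has a unique solution $m^\eps_{\cE'}$, given in either space by Picard iteration.
It is a sum over the words $\ba=(a_1,\dots,a_n)$ with letters in $\cE'$:
\begin{equation}
\label{eq:series}
\begin{aligned}
m^\eps_{\cE'}&=\sum_{n\geq0}\ \sum_{\ba\in(\cE')^n}D^\eps_{\ba},\\
D^\eps_{\ba}(z)&:=\int_{0<z_1<\dots<z_n<z}T^\eps_{a_n}(z_n)\cdots T^\eps_{a_1}(z_1)g^\eps\,dz_1\cdots dz_n .
\end{aligned}
\end{equation}
The empty word contributes $g^\eps$. We have $\tilde\mu^\eps=e^{-2\sigma z}m^\eps_{\cE}$ and
\begin{equation}
\label{eq:dom}
\|D^\eps_{\ba}\|\leq\|g^1\|_{L^1}\frac{(\sigma Z)^n}{n!}.
\end{equation}
This bound does not depend on $\eps$, and it is summable over all words since there are $|\cE|^n$ words of length $n$.
The first lemma discards most of the words, and the second one sums those that remain.

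\begin{lemma}
\label{lem:test}
If the polynomial $(\bk_1,\dots,\bk_n)\mapsto H(a_1\bk_1+\dots+a_n\bk_n)$ is not identically zero, then $\|D^\eps_{\ba}\|\to0$.
\end{lemma}

\begin{proof}
Given $\bw_n$ and $\bk_1,\dots,\bk_n$, put $\bw_{j-1}:=\bw_j-a_j\bk_j$ and $\omega_j:=H(\bw_j)-H(\bw_{j-1})$. By (\ref{def:T}),
\begin{align*}
D^\eps_{\ba}(z,\bw_n)&=\pm\int J\,g^\eps(\bw_0)\prod_{j=1}^n\rho(\bk_j)\,d\bk_j,\\
J&:=\int_{0<z_1<\dots<z_n<z}e^{i(z_1\omega_1+\dots+z_n\omega_n)/\eps}\,dz_1\cdots dz_n .
\end{align*}
The $\omega_j$ add up to $H(\bw_n)-H(\bw_0)$, so one of them satisfies $|\omega_j|\geq|H(\bw_n)-H(\bw_0)|/n$.
In $J$ we integrate first in the corresponding variable $z_j$. It ranges over an interval, so that
$|J|\leq Z^{n-1}\min\{Z,2\eps/|\omega_j|\}$.
We now integrate in $\bw_n$ and change variables from $\bw_n$ to $\bv=\bw_0/\eps$.
Since $g^\eps(\bw_0)d\bw_0=g^1(\bv)d\bv$, we get
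\[
\|D^\eps_{\ba}\|\leq Z^{n-1}\iint\min\bigg\{Z,\frac{2n\eps}{|H(\eps\bv+\sum_ja_j\bk_j)-H(\eps\bv)|}\bigg\}
|g^1(\bv)|\,d\bv\prod_{j=1}^n\rho(\bk_j)\,d\bk_j .
\]
The denominator tends to $|H(\sum_ja_j\bk_j)|$. This limit is positive almost everywhere, because the zero set of a
nonzero polynomial has Lebesgue measure zero. The result follows by dominated convergence.
\end{proof}

By (\ref{def:letters}), the polynomial in Lemma \ref{lem:test} is
\begin{equation}
\label{eq:factor}
H\Big(\sum_{j=1}^na_j\bk_j\Big)=\frac{1}{k_0}\Big(\sum_{j:\,a_j\notin\cQ}\bk_j\Big)\cdot\Big(\sum_{j:\,a_j\notin\cP}\pm\bk_j\Big),
\end{equation}
where the sign is that of the last component of $a_j$.
If neither sum is empty, this polynomial is not zero: for $\bk_j=(t_j,0)$ it is a product of two nonzero linear forms in $(t_1,\dots,t_n)$.
The lemma therefore applies to every word except those with all letters in $\cP$ and those with all letters in $\cQ$.
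These two families have only the empty word in common. Summing over the words, with the domination (\ref{eq:dom}), we obtain
\begin{equation}
\label{eq:PQ}
m^\eps_{\cE}=m^\eps_{\cP}+m^\eps_{\cQ}-g^\eps+o(1).
\end{equation}

\begin{lemma}
\label{lem:P}
Let $\balpha_\pm:=(\bxi_2\pm\bxi_1)/2$, $\bfeta_\pm:=(\bzeta_2\pm\bzeta_1)/\eps$, and $\theta^\eps(\balpha):=\phi^\eps(\sqrt2\balpha)$. Then
\begin{equation}
\label{eq:P}
m^\eps_{\cP}=(2\pi)^8\phi^\eps(\bzeta_1)\phi^\eps(\bzeta_2)\prod_\pm\big[\theta^\eps(\balpha_\pm)+A(z,\balpha_\pm,\bfeta_\pm)\big]+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $A_{z,\bfeta}:=A(z,\cdot,\bfeta)$ and $h_{z,\bfeta}(\bk):=\rho(\bk)\int_0^ze^{iz'\bk\cdot\bfeta/k_0}dz'$.
The exponent in (\ref{def:A}), for $\bzeta=\bfeta$, equals $\int h_{z,\bfeta}(\bk)e^{i\bk\cdot\bx}d\bk$,
and it is bounded and integrable in $\bx$. Expanding the exponential and using Fourier inversion, we find
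\[
2A_{z,\bfeta}=\sum_{n\geq1}\frac{h_{z,\bfeta}^{*n}}{n!}.
\]
Thus $z\mapsto A_{z,\bfeta}$ is continuous in $L^1(\RR^2)$, with $\|2A_{z,\bfeta}\|_{L^1}\leq e^{\sigma Z}-1$ on $[0,Z]$, and
\[
F^\eps_{z,\bfeta}:=\theta^\eps+2\theta^\eps*A_{z,\bfeta}
\quad\mbox{solves}\quad
\partial_zF^\eps_{z,\bfeta}=(\partial_zh_{z,\bfeta})*F^\eps_{z,\bfeta},\quad F^\eps_{0,\bfeta}=\theta^\eps .
\]
In the variables $(\balpha_+,\balpha_-,\bzeta_1,\bzeta_2)$, the operator $T^\eps_{(\pm1,1,0,0)}(z)$ is convolution
in $\balpha_\pm$ with $\partial_zh_{z,\bfeta_\pm}$.
Since $\phi^\eps(\bxi_1)\phi^\eps(\bxi_2)=\theta^\eps(\balpha_+)\theta^\eps(\balpha_-)$, we have the exact formula
\[
m^\eps_{\cP}=(2\pi)^8\phi^\eps(\bzeta_1)\phi^\eps(\bzeta_2)\prod_\pm F^\eps_{z,\bfeta_\pm}(\balpha_\pm).
\]

It remains to replace $2\theta^\eps*A_{z,\bfeta}$ by $A_{z,\bfeta}$.
The Gaussian $2\theta^\eps$ has mass one and width of order $\eps$, so convolution with it tends to the identity
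uniformly on compact subsets of $L^1$. Therefore
\[
\delta^\eps(\bfeta):=\sup_{z\in[0,Z]}\|2\theta^\eps*A_{z,\bfeta}-A_{z,\bfeta}\|_{L^1}\leq e^{\sigma Z}
\]
tends to zero for each $\bfeta$. Both $F^\eps_{z,\bfeta}$ and $\theta^\eps+A_{z,\bfeta}$ have $L^1$-norm at most $e^{\sigma Z}/2$,
and $d\bxi_1d\bxi_2=4\,d\balpha_+d\balpha_-$. After rescaling $\bzeta_1$ and $\bzeta_2$ by $\eps$, the norm of the error in (\ref{eq:P}) is at most
\[
2(2\pi)^8e^{\sigma Z}\iint\phi^1(\bzeta_1)\phi^1(\bzeta_2)\big[\delta^\eps(\bzeta_2+\bzeta_1)+\delta^\eps(\bzeta_2-\bzeta_1)\big]d\bzeta_1d\bzeta_2,
\]
which tends to zero by dominated convergence.
\end{proof}

The exchange $\bxi_2\leftrightarrow\bzeta_2$ preserves $H$ and $g^\eps$ and maps $\cP$ onto $\cQ$.
Hence $m^\eps_{\cQ}$ is given by (\ref{eq:P}) with these two variables exchanged.
Each of the two products expands into four terms, and in both the term without $A$ is $g^\eps$.
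Eq.~(\ref{eq:PQ}) removes one copy of it. After multiplication by $e^{-2\sigma z}=K(z)/(2\pi)^8$,
the seven terms that remain are those of (\ref{eq:main}). This proves Proposition \ref{prop:main}. \qed

\section{Proof of Proposition \ref{prop:all}}
\label{app:b}

We take the Fourier transform of (\ref{eq:moments}) in $(\bx_1,\dots,\bx_N)$, with dual variable $\bw=(\bxi_1,\dots,\bxi_N)$.
With $(e_j)$ the canonical basis of $\RR^N$, we now set
\[
H(\bw):=\frac{1}{2k_0}\sum_{j=1}^Ns_j|\bxi_j|^2,\qquad \cE:=\{e_j-e_l:\ j<l\},\qquad c_{e_j-e_l}:=-s_js_l,
\]
and we identify the letter $e_j-e_l$ with the pair $\{j,l\}$. Then
\begin{equation}
\label{eq:undo}
\hat\mu(z/\eps,\bw)=e^{-N\sigma z/2-izH(\bw)/\eps}\,m^\eps_{\cE}(z,\bw),
\end{equation}
where the initial condition has the form $g^\eps=\eps^{-2N}g^1(\cdot/\eps)$ with $g^1\in L^1\cap L^2$.
Eqs.~(\ref{eq:series})--(\ref{eq:dom}) and Lemma \ref{lem:test} hold with the same proofs.

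Let $\langle a,b\rangle:=\sum_js_ja^jb^j$. The polynomial
\[
H\Big(\sum_{p=1}^na_p\bk_p\Big)=\frac{1}{2k_0}\sum_{p,q=1}^n\langle a_p,a_q\rangle\,\bk_p\cdot\bk_q
\]
is zero if and only if all the $\langle a_p,a_q\rangle$ vanish.
For $a=e_j-e_l$ we have $\langle a,a\rangle=s_j+s_l$. For distinct pairs $a$ and $b$, we have $\langle a,b\rangle=\pm1$
if they share an index and $\langle a,b\rangle=0$ otherwise.
So, up to $o(1)$, only the words whose set of letters is a matching contribute to $m^\eps_{\cE}$.
We group them by this set $M$ and use inclusion-exclusion in (\ref{eq:series}):
\begin{equation}
\label{eq:IE}
m^\eps_{\cE}=\sum_M\ \sum_{M'\subset M}(-1)^{|M\setminus M'|}\,m^\eps_{M'}+o(1).
\end{equation}
If only the interactions in a matching $M'$ are kept, Eq.~(\ref{eq:moments}) separates into second-order equations
for the pairs of $M'$ and first-order equations for the other indices. Under (\ref{eq:undo}), the function $m^\eps_{M'}$ therefore corresponds to
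\[
\prod_{\{j,l\}\in M'}\EE[u_ju_l]\prod_{j\notin\bigcup M'}\EE[u_j],
\]
and the inner sum in (\ref{eq:IE}) is the expanded form of the term $M$ in (\ref{eq:wick}).
Finally, the factor in (\ref{eq:undo}) has modulus at most one, and convergence of Fourier transforms in $L^1$ implies uniform convergence. \qed

\end{document}
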